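\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\adj}{adj}
\newcommand{\cl}[1]{\mathcal{#1}}
\newcommand{\bb}[1]{\mathbb{#1}}

\begin{document}

\title[Quantum colourings of random graphs]{Quantum colourings of random graphs via the rank of Gram matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that quantum strategies whose measurement operators have rank at most
$(\log n)^{1/2}/(\log\log n)^2$ need asymptotically as many colours for the random
graph $G(n,p)$ as classical ones. The rank one case settles a problem of
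Cameron, Montanaro, Newman, Severini and Winter. The argument applies to matrices
over any field, and also gives the asymptotic values of the orthogonal rank and
the minrank of a random graph.
\end{abstract}

\maketitle

\section{Introduction}\label{s_intro}

The chromatic number of a typical graph is well understood. Fix $0<p<1$, set
$b=1/(1-p)$, and let $G(n,p)$ be the graph on $n$ vertices in which each edge is
present, independently, with probability $p$. Bollob\'as \cite{bol} proved that,
with high probability,
\begin{equation}\label{eq_bol}
\chi(G(n,p))=(1+o(1))\frac{n}{2\log_b n}.
\end{equation}

Much less is known once entanglement is allowed. A \emph{quantum $c$-colouring}
of a graph $G=(V,E)$ consists of a unit vector
$\xi\in\bb C^{n_1}\otimes\bb C^{n_2}$ and, for each $v\in V$, families
$(E_{v,i})_{i=1}^c\subseteq M_{n_1}$ and $(F_{v,i})_{i=1}^c\subseteq M_{n_2}$ of
positive matrices, each summing to the identity, such that
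\begin{equation}\label{eq_col}
\begin{split}
\langle (E_{v,i}\otimes F_{v,j})\xi,\xi\rangle&=0,\qquad v\in V,\ i\neq j,\\
\langle (E_{v,i}\otimes F_{w,i})\xi,\xi\rangle&=0,\qquad vw\in E,\ 1\le i\le c.
\end{split}
\end{equation}
The least such $c$ is the quantum chromatic number $\chi_{\rm q}(G)$ of Cameron,
Montanaro, Newman, Severini and Winter \cite{cmnsw}. They also introduced the
parameters $\chi_{\rm q}^{(r)}(G)$, for which $\xi$ is maximally entangled and
all the operators are projections of rank $r$. For specially constructed graphs,
$\chi_{\rm q}^{(1)}$ is already exponentially smaller than $\chi$; see
\cite{cmnsw,lal}.

In the last section of \cite{cmnsw} it is conjectured that
$\chi_{\rm q}(G)=\chi(G)$ for almost all graphs. As a first step, the authors
propose to prove that, for every $\epsilon>0$, with high probability
\begin{equation}\label{eq_prob}
\chi_{\rm q}^{(1)}(G(n,p))\ge(1-\epsilon)\frac{n}{2\log_b n}.
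\end{equation}
Their own lower bound comes from the Lov\'asz number and has order $\sqrt n$.
The best bounds known to us follow from later work on the minrank. Golovnev,
Regev and Weinstein \cite{grw} showed that the minrank of $G(n,p)$ over a fixed
finite field has order $n/\log n$, and Alon, Balla, Gishboliner, Mond and Mousset
\cite{abgmm} extended this to all fields. This gives (\ref{eq_prob}) up to a
constant factor, and the bound $\Omega(n/(r\log n))$ for $\chi_{\rm q}^{(r)}$.

Here we prove (\ref{eq_prob}), and we remove the dependence on $r$ for slowly
growing ranks. Set
\begin{equation}\label{eq_dn}
d(n)=\left\lfloor\frac{\sqrt{\log n}}{(\log\log n)^2}\right\rfloor .
\end{equation}
We show in Corollary \ref{c_quantum} that, with high probability, every quantum
colouring of $G=G(n,p)$ whose operators $E_{v,i}$ have rank at most $d(n)$ uses
at least $(1-o(1))\chi(G)$ colours. The shared state is arbitrary. We obtain at
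the same time the leading constant in the theorems of \cite{grw} and
\cite{abgmm}, over every field and also for block matrices (Corollary
\ref{c_minrank}). The conjecture for unrestricted rank is not settled by our
results.

The first step in the proof of Proposition \ref{p_gram} follows Paulsen and Todorov \cite[Section 4]{pt}. They
replace a strategy by the vectors $(E_{v,i}\otimes I)\xi$, and observe that the
Gram matrix belonging to a single colour vanishes on the edges of the graph.
Estimating norms of such matrices leads them to a bound of Lov\'asz type. We use
a similar Gram matrix in block form, and estimate its rank.

The plan of the rank estimate is that of \cite{grw,abgmm}: pass to a submatrix
of uniformly small rank, count its possible supports, and take a union bound. As
in \cite{abgmm}, the counting rests on the linear algebra method of R\'onyai,
Babai and Ganapathy \cite{rbg}. To reach the correct constant, we separate the
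parameters of the matrix into two groups. A small sample of the vertices accounts
for all the parameters that occur with high degree. Each vertex is then located,
relative to the sample, in a subspace of small dimension, and its coordinates
there occur only linearly in each matrix entry. To locate it we adapt the random
contraction method of Karger and Stein \cite{ks}, which was extended to
hypergraphs in \cite{kk} and to linear codes in \cite{kps}. The choice of the
sample is in the spirit of Karger's sampling theorems for matroids \cite{kar}.
We prove the versions that we need, and the only result used without proof is
(\ref{eq_bol}).

Throughout, $\log$ is the natural logarithm and $[n]=\{1,\dots,n\}$. The number
$p$ is fixed, and ``with high probability'' means with probability tending to $1$
as $n\to\infty$. A \emph{list} is a finite sequence, possibly with repetitions,
and sums over a list take multiplicities into account.

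\section{Quantum colourings and their Gram matrices}\label{s_gram}

We begin with the two parameters that will be compared.

\begin{defn}\label{d_par}
Let $G=(V,E)$ be a graph, $\bb F$ be a field and $r,d\in\bb N$.

(i) We let $\chi_{\rm q}^{\le r}(G)$ be the least $c$ for which $G$ has a quantum
$c$-colouring with $\rank E_{v,i}\le r$ for all $v$ and $i$.

(ii) A block matrix $M=(M_{v,w})_{v,w\in V}$ over $\bb F$ is
\emph{$d$-admissible} for $G$ if each $M_{v,v}$ is an invertible $d_v\times d_v$
matrix, where the sizes $0\le d_v\le d$ are not all zero, and $M_{v,w}=0$
whenever $vw\in E$. We set
$$\beta_d(G;\bb F)=\max\left\{\frac{\sum_{v}d_v}{\rank M}\ :\ M \mbox{ is $d$-admissible for } G\right\}.$$
\end{defn}

A classical colouring is a quantum colouring with $n_1=n_2=1$, so
$\chi_{\rm q}^{\le r}(G)\le\chi(G)$. An independent set $S$ gives an admissible
matrix of rank one, with $d_v=1$ on $S$ and $d_v=0$ elsewhere. Thus
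$\beta_d(G;\bb F)$ is at least the independence number of $G$.

The first step of the next proof is the identification of Alice's and Bob's
vectors from \cite[Section 4]{pt}; see also \cite[Proposition 1]{cmnsw}.

\begin{proposition}\label{p_gram}
If $G$ has $n$ vertices then
$\chi_{\rm q}^{\le r}(G)\,\beta_r(G;\bb C)\ge n$.
\end{proposition}
\begin{proof}
Take a quantum $c$-colouring with $\rank E_{v,i}\le r$. Regard $\xi$ as an
$n_1\times n_2$ matrix $X$, so that $(E\otimes F)\xi$ corresponds to
$EXF^{\rm t}$. The operators in (\ref{eq_col}) are positive, and hence these
conditions say that $E_{v,i}XF_{v,j}^{\rm t}=0$ if $i\ne j$ and
$E_{v,i}XF_{w,i}^{\rm t}=0$ if $vw\in E$. Summing the first relation over either
index gives
$$X_{v,i}:=E_{v,i}X=E_{v,i}XF_{v,i}^{\rm t}=XF_{v,i}^{\rm t}.$$
If $vw\in E$, it follows that
$X_{v,i}^*X_{w,i}=X^*E_{v,i}XF_{w,i}^{\rm t}=0$.

Let $L_{v,i}$ be the range of $X_{v,i}$, and let $D=\rank X$. The spaces
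$L_{v,i}$ have dimension at most $r$ and lie in the range of $X$. Moreover,
$L_{v,i}\perp L_{w,i}$ when $vw\in E$. Since $\sum_iX_{v,i}=X$, we have
$\sum_i\dim L_{v,i}\ge D$ for each $v$. There is therefore a colour $i$ with
$\sum_v\dim L_{v,i}\ge nD/c$. Choose an orthonormal basis of each $L_{v,i}$,
$v\in V$. The Gram matrix of all these vectors is $r$-admissible and has rank at
most $D$. Hence $\beta_r(G;\bb C)\ge n/c$.
\end{proof}

\section{Dense systems of subspaces}\label{s_dense}

In this section $\bb F$ is an arbitrary field and $k\ge1$ is a real number. We
show that a matrix of small rank contains a configuration of subspaces which is
spread evenly in all directions, and we establish two properties of such
configurations.

\begin{defn}\label{d_sys}
A \emph{system of width $m$} on a non-empty finite set $U$ consists of a finite
dimensional $\bb F$-vector space $\cl V$, with a non-degenerate symmetric
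bilinear form, and non-zero subspaces $C_u\subseteq\cl V$, $u\in U$, of dimension
at most $m$. For a subspace $Z\subseteq\cl V$, let
$$\rho_u(Z)=\dim Z-\dim(Z\cap C_u^\perp).$$
The system is \emph{$k$-dense} if $\sum_{u\in U}\rho_u(Z)\ge k\dim Z$ for every
subspace $Z$. The \emph{graph} of the system has vertex set $U$, with distinct
$u$ and $v$ adjacent when $C_u$ is not orthogonal to $C_v$.
\end{defn}

The number $\rho_u(Z)$ is the rank of the pairing between $C_u$ and $Z$, and
equals the dimension of the image of $Z$ in $\cl V/C_u^\perp$. It is therefore at
most $\min\{m,\dim Z\}$, and
\begin{equation}\label{eq_sub}
\begin{gathered}
\rho_u(Y+Z)+\rho_u(Y\cap Z)\le\rho_u(Y)+\rho_u(Z),\\
0\le\rho_u(Y)-\rho_u(Y')\le\dim Y-\dim Y'\quad\mbox{if } Y'\subseteq Y.
\end{gathered}
\end{equation}

Given a system with graph $H$, let $H[v]$ be the set consisting of $v$ and its
neighbours, and write
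$$N=|U|,\qquad R=\dim\cl V,\qquad w(v)=|H[v]|,\qquad W=\sum_{v\in U}w(v).$$
We call $W=N+2|E(H)|$ the \emph{weight} of $H$. For $S\subseteq U$, put
$S^\perp=\bigcap_{u\in S}C_u^\perp$. If the system is $k$-dense then the choices
$Z=C_v$, $Z=S^\perp$ and $Z=\cl V$ show that
\begin{equation}\label{eq_basic}
k\le w(v)\le N\le\frac Wk,\qquad
\dim S^\perp\le\frac{m|U\setminus S|}{k},\qquad R\le\frac{mN}{k}.
\end{equation}

\begin{proposition}\label{p_core}
If $\beta_d(G;\bb F)>k$ then there is a $k$-dense system of width $2d$, on a
subset of the vertices of $G$, whose graph has no edge in common with $G$.
\end{proposition}
\begin{proof}
By a \emph{configuration} we mean a finite dimensional space $\cl X$, together
with subspaces $B_v\subseteq\cl X$ and $A_v\subseteq\cl X^*$ of dimension at most
$d$, such that the pairing between $A_v$ and $B_v$ is perfect and $A_v$
annihilates $B_w$ whenever $vw\in E$. Factorising an admissible matrix through a
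space whose dimension is its rank, we obtain a configuration with
\begin{equation}\label{eq_over}
\sum_v\dim B_v>k\dim\cl X.
\end{equation}
Among all configurations satisfying (\ref{eq_over}), choose one with $\dim\cl X$
minimal.

Let $Y\subseteq\cl X^*$ be a non-zero subspace, $\cl X'\subseteq\cl X$ be its
annihilator and $B_v'=B_v\cap\cl X'$. The restrictions to $\cl X'$ of the
functionals in $A_v$ separate the points of $B_v'$. A suitable subspace $A_v'$ of
these restrictions thus pairs perfectly with $B_v'$. We obtain a configuration of
smaller dimension, and so $\sum_v\dim B_v'\le k(\dim\cl X-\dim Y)$. Subtracting
this from (\ref{eq_over}) gives
\begin{equation}\label{eq_oneside}
\sum_v\rank(Y\to B_v^*)\ge k\dim Y,
\end{equation}
where the maps are given by restriction. By symmetry, the same inequality holds
for subspaces $Y\subseteq\cl X$, with $A_v$ in the place of $B_v$.

Let $U=\{v:B_v\neq0\}$. Equip $\cl V=\cl X\oplus\cl X^*$ with the form
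$\langle(x,\phi),(x',\phi')\rangle=\phi(x')+\phi'(x)$, and set
$C_v=B_v\oplus A_v$. Then $C_v\perp C_w$ whenever $vw\in E$. For a subspace
$Z\subseteq\cl V$, let $Y_1=Z\cap\cl X$ and let $Y_2$ be the projection of $Z$ to
$\cl X^*$, so that $\dim Z=\dim Y_1+\dim Y_2$. The natural map
$Z\to A_v^*\oplus B_v^*$ is block triangular, and hence
$$\rho_v(Z)\ge\rank(Y_1\to A_v^*)+\rank(Y_2\to B_v^*).$$
Summing over $v$, and using (\ref{eq_oneside}) and its symmetric version, we see
that the system is $k$-dense.
\end{proof}

Our next aim is to select a short list of elements of $U$ which retains almost
its proportional share of the density. For a list $T$ in $U$, write
$$\rho_T(Z)=\sum_{t\in T}\rho_t(Z),\qquad w(T)=\sum_{t\in T}w(t),$$
and let $\cl P(T)$ be the set of pairs $(u,v)$ such that $u$ and $v$ both occur
in $T$ and $u\in H[v]$. For a subspace $\cl V_0\subseteq\cl V$ and an integer
$j$, define
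$$\Phi_j(T;\cl V_0)=\max_{Z\subseteq\cl V_0}\big(j\dim Z-\rho_T(Z)\big).$$
This is a non-negative integer, and it vanishes if $j\le0$.

\begin{lemma}\label{l_sample}
Suppose that the system is $k$-dense. Let $0<\eta\le1/10$ and
$\lambda,\ell\in\bb N$ satisfy $\ell\ge(1+4\eta)\lambda N/k$. If $T$ is a list of
$\ell$ independent uniformly distributed elements of $U$ then, for every subspace
$\cl V_0$,
$$\bb E\,\Phi_\lambda(T;\cl V_0)\le\eta^{-2}e^{-\eta^2\lambda}\dim\cl V_0.$$
\end{lemma}
\begin{proof}
We omit $\cl V_0$ from the notation and consider only its subspaces. First let
$T$ be any fixed list, and put $g_j(Z)=j\dim Z-\rho_T(Z)$. By (\ref{eq_sub}),
\begin{equation}\label{eq_super}
g_j(Y)+g_j(Z)\le g_j(Y+Z)+g_j(Y\cap Z).
\end{equation}
Let $Y$ maximise $g_{j-1}$, let $Z$ be arbitrary, and set
$\delta=\dim Y-\dim(Y\cap Z)$. Then
$$g_j(Y\cap Z)-g_j(Y)=g_{j-1}(Y\cap Z)-g_{j-1}(Y)-\delta\le-\delta,$$
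and (\ref{eq_super}) gives $g_j(Z)\le\Phi_j(T)-\delta$. For each $u\in U$, we
also have $\rho_u(Z)\ge\rho_u(Y\cap Z)\ge\rho_u(Y)-\delta$. Thus, if $Tu$ denotes
$T$ with $u$ appended,
$$\Phi_j(Tu)\le\Phi_j(T)-\rho_u(Y).$$
Moreover, $\Phi_{j-2}(T)\ge g_{j-2}(Y)=\Phi_{j-1}(T)-\dim Y$. Averaging over $u$
and using the density, we obtain
$$\bb E_u\Phi_j(Tu)\le\Phi_j(T)-\frac kN\big(\Phi_{j-1}(T)-\Phi_{j-2}(T)\big).$$

Let $\sigma=1-\eta$ and $\Psi(T)=\sum_{j\ge1}\sigma^j\Phi_j(T)$. The last
inequality yields
$$\bb E_u\Psi(Tu)\le\Big(1-\frac{k\eta\sigma}{N}\Big)\Psi(T).$$
For the empty list we have $\Phi_j=j\dim\cl V_0$, and so
$\Psi\le\eta^{-2}\dim\cl V_0$. Since $\sigma^{-1}\le e^{\eta/\sigma}$, the random
list of length $\ell$ satisfies
$$\bb E\,\Phi_\lambda(T)\le\sigma^{-\lambda}\bb E\,\Psi(T)\le
\eta^{-2}\exp\Big(\lambda\eta\big(\sigma^{-1}-(1+4\eta)\sigma\big)\Big)\dim\cl V_0.$$
Finally, $\sigma^{-1}-(1+4\eta)\sigma\le-\eta$ for $\eta\le1/10$.
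\end{proof}

\begin{proposition}\label{p_sparse}
Suppose that a system of width $m$ is $k$-dense. Let $0<\eta\le1/10$ and
$\lambda\in\bb N$ be such that
\begin{equation}\label{eq_par}
\eta\lambda\ge1\quad\mbox{and}\quad mk\,\eta^{-2}e^{-\eta^2\lambda}\le1.
\end{equation}
Then there is a list $T$ in $U$ with the following properties:

(i) \ \ $\rho_T(Z)\ge\lambda\dim Z$ for every subspace $Z\subseteq\cl V$;

(ii) \ $w(T)\le(1+8\eta)\lambda W/k$;

(iii) $|\cl P(T)|\le8\lambda^2W/(\eta k^2)$.
\end{proposition}
\begin{proof}
Put $\gamma=\eta^{-2}e^{-\eta^2\lambda}$ and
$\ell=\lceil(1+4\eta)\lambda N/k\rceil$. Since $N\ge k$ and $\eta\lambda\ge1$, we
have $\ell/N\le(1+5\eta)\lambda/k$. Let $T_0$ be a random list of length $\ell$,
as in Lemma \ref{l_sample}.

Starting from $T=T_0$, we extend the list as long as $\Phi_\lambda(T;\cl V)>0$.
By (\ref{eq_super}), the maximisers of $\lambda\dim Z-\rho_T(Z)$ are closed under
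intersection. Let $Z_0$ be the smallest of them. It is non-zero, so there are
elements $u$ with $\rho_u(Z_0)>0$. We append one for which $w(u)$ is least. Every
maximiser $Z$ contains $Z_0$ and thus has $\rho_u(Z)\ge1$. All the values involved
are integers, and therefore $\Phi_\lambda(T;\cl V)$ decreases by at least $1$.
The process ends with a list $T$ satisfying (i). Let $T_1$ be the list of the
appended elements.

For an integer $\tau\ge0$, let $S_\tau=\{u:w(u)\le\tau\}$. Consider the first
step, if there is one, at which an element outside $S_\tau$ is appended. At that
step $Z_0\subseteq S_\tau^\perp$, so the current value of $\Phi_\lambda(T;\cl V)$
is at most $\Phi_\lambda(T_0;S_\tau^\perp)$. This bounds the number of remaining
steps, and hence the number of entries of $T_1$ outside $S_\tau$. By Lemma
\ref{l_sample}, (\ref{eq_basic}) and (\ref{eq_par}),
$$\bb E\,w(T_1)\le\sum_{\tau\ge0}\bb E\,\Phi_\lambda(T_0;S_\tau^\perp)
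\le\frac{\gamma m}{k}\sum_{\tau\ge0}|U\setminus S_\tau|
=\frac{\gamma mW}{k}\le\frac{W}{k^2}.$$
As $\bb E\,w(T_0)=\ell W/N$, it follows that
$\bb E\,w(T)\le(1+6\eta)\lambda W/k$.

Two given distinct elements both occur in $T_0$ with probability at most
$(\ell/N)^2$. The number of pairs $(u,u)$ in $\cl P(T_0)$ is at most $\ell$, and
$\ell\le(\ell/N)^2W$ because $\ell/N\ge1/k$ and $N\le W/k$. Hence
$$\bb E|\cl P(T)|\le\bb E|\cl P(T_0)|+2\,\bb E\,w(T_1)
\le2\Big(\frac{\ell}{N}\Big)^2W+\frac{2W}{k^2}\le\frac{7\lambda^2W}{k^2}.$$
By Markov's inequality, (ii) fails with probability at most
$(1+6\eta)/(1+8\eta)\le1-\eta$, and (iii) fails with probability at most
$7\eta/8$. Some outcome therefore satisfies both.
\end{proof}

We now use such a list to locate the spaces $C_v$. For each $u\in U$, fix vectors
$c_{u,1},\dots,c_{u,m}$ spanning $C_u$. An ordering of the entries of $T$ gives a
sequence of vectors, obtained by replacing each entry $t$ by
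$c_{t,1},\dots,c_{t,m}$. If (i) holds, these vectors span $\cl V$, since the
orthogonal complement $Z$ of their span has $\rho_T(Z)=0$. Deleting each vector
that lies in the span of its predecessors leaves an ordered basis of $\cl V$,
which we call the \emph{greedy basis}. Its sequence of positions is the
lexicographically least among those of all bases contained in the sequence.

\begin{lemma}\label{l_contract}
Let $T$ be a list satisfying condition (i) of Proposition \ref{p_sparse}. Fix
$v\in U$, let $s_v$ be the number of entries of $T$ lying in $H[v]$, and set
$\mu_v=s_v/\lambda$. Order the entries of $T$ uniformly at random. Then, with
probability at least $R^{-\mu_v}$, the space $C_v$ is orthogonal to all members
of the greedy basis except possibly the last $\lfloor3m\mu_v\rfloor$.
\end{lemma}
\begin{proof}
Write $s=s_v$ and $\mu=\mu_v$. We have
$\lambda\dim C_v\le\rho_T(C_v)\le s\dim C_v$, so $\mu\ge1$. Start with $Z=\cl V$
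and read the entries $t$ in order, replacing $Z$ by $Z\cap C_t^\perp$. Stop as
soon as $\dim Z<m\mu+m+1$, and call the run \emph{successful} if
$C_v\subseteq Z$ at that moment. In this case $C_v$ is orthogonal to the members
of the greedy basis that come from the entries already read. The number of
remaining members is $\dim Z\le3m\mu$. It thus suffices to bound the probability
of success.

If $R<m\mu+m+1$, this probability is $1$. Otherwise, let
$\varphi(z)=(z-m\mu)^{-\mu}$. We claim that, from any stage at which
$C_v\subseteq Z$ and $z=\dim Z\ge m\mu+1$, the conditional probability of success
is at least $\varphi(z)$. We use induction on $z$. If $z<m\mu+m+1$ then the run
has succeeded, and $\varphi(z)\le1$.

Suppose that $z\ge m\mu+m+1$. Let $\cl A$ be the set of entries $t$ with
$\rho_t(Z)>0$, and let $\cl A'$ consist of those among them that lie outside
$H[v]$. Then
$$|\cl A'|\ge|\cl A|-s,\qquad
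\sum_{t\in\cl A'}\rho_t(Z)\ge\lambda z-ms=\lambda(z-m\mu).$$
No entry of $\cl A$ has been read, and entries outside $\cl A$ do not change $Z$.
The next entry $t$ to change $Z$ is therefore uniformly distributed in $\cl A$.
If $t\in\cl A'$, the new space contains $C_v$ and has dimension
$z-\rho_t(Z)\ge m\mu+1$. Since $\varphi$ is convex,
$$\varphi(z-\rho)\ge\varphi(z)\Big(1+\frac{\mu\rho}{z-m\mu}\Big).$$
By the induction hypothesis, the probability of success is at least
$$\frac1{|\cl A|}\sum_{t\in\cl A'}\varphi\big(z-\rho_t(Z)\big)
\ge\frac{\varphi(z)}{|\cl A|}\big(|\cl A|-s+\mu\lambda\big)=\varphi(z).$$
This proves the claim, and $\varphi(R)\ge R^{-\mu}$.
\end{proof}

\section{Counting the graphs of dense systems}\label{s_count}

For integer $k$, a disjoint union of cliques of size $k$ is the graph of a
$k$-dense system, in which $C_u$ is the coordinate axis assigned to the clique
containing $u$. When $k$ is of order $\log n$, there are $n^{(1-o(1))W/k}$ such
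graphs of weight $W$ inside $[n]$, for multiples $W\le kn$ of $k^2$. The next
theorem says that arbitrary dense systems do not give substantially more.

\begin{theorem}\label{th_count}
Fix $\kappa>0$, and let $k=\kappa\log n$ and $m=2d(n)$. For a field $\bb F$ and
$W\in\bb N$, consider the graphs of weight $W$, with vertex set contained in
$[n]$, that are graphs of $k$-dense systems of width $m$ over $\bb F$. Their
number is at most
$$n^{(1+o(1))W/k},$$
where the term $o(1)$ depends only on $n$ and $\kappa$.
\end{theorem}
\begin{proof}
We assume that $n$ is large; in particular, $m\le k$. Let
$$L=\log\log n,\qquad\eta=L^{-1/5},\qquad\lambda=\lceil L^{3/2}\rceil.$$
Then $\eta^2\lambda\ge L^{11/10}$ and $mk\le e^{2L}$, so (\ref{eq_par}) holds.
Put $A=W/k$ and $A'=(1+8\eta)A$. For each graph $H$ under consideration, fix a
system with graph $H$, spanning vectors $c_{u,a}$, and a list $T$ as in
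Proposition \ref{p_sparse}. By (\ref{eq_basic}) and that proposition,
\begin{equation}\label{eq_sizes}
\begin{gathered}
k\le N\le A,\qquad R\le N,\qquad\sum_{v\in U}\mu_v=\frac{w(T)}{\lambda}\le A'\le2A,\\
|T|\le\frac{w(T)}{k}\le\frac{2\lambda A}{k},\qquad
|\cl P(T)|\le\frac{8\lambda^2A}{\eta k}.
\end{gathered}
\end{equation}
The \emph{type} of $H$ is the tuple $(U,R,T,\cl P(T),(s_v)_{v\in U})$. We bound
first the number of types, and then the number of graphs of a given type. We
shall use the estimate $\binom{i+j}{j}\le(e(i+j)/j)^j$, whose right hand side is
increasing in both variables.

\smallskip
\noindent{\it Step 1: the number of types.}
Fix $N$. There are $\binom nN$ choices for $U$ and at most $n$ for $R$. By
(\ref{eq_sizes}), there are at most $(n+1)^{2\lambda A/k}$ choices for $T$ and at
most $(n^2+1)^{8\lambda^2A/(\eta k)}$ for $\cl P(T)$. The non-negative integers
$s_v$ have sum at most $2\lambda A$, so they can be chosen in at most
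$(e(2\lambda+1))^A$ ways. Since $A\ge k$ and $\lambda^2/\eta=O(L^{16/5})$, the
number of types with $|U|=N$ is at most
\begin{equation}\label{eq_types}
\binom nN n^{o(A)}.
\end{equation}

\smallskip
\noindent{\it Step 2: choosing the orderings.}
Fix a type, and let $\cl H$ be the set of graphs of this type. They all have the
same vertex set and the same number of edges, and they share the numbers $\mu_v$.
For each $v\in U$, choose an ordering of the entries of $T$, uniformly and
independently. Call $H\in\cl H$ \emph{good} if the event in Lemma
\ref{l_contract} occurs in the system of $H$ for every $v$, with respect to the
ordering chosen for $v$. Each $H$ is good with probability at least $R^{-A'}$. We
may therefore fix the orderings so that the set $\cl H_0$ of good graphs
satisfies
\begin{equation}\label{eq_good}
|\cl H|\le R^{A'}|\cl H_0|.
\end{equation}

\smallskip
\noindent{\it Step 3: polynomials.}
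Write $T=(t_1,\dots,t_{|T|})$ and $\cl J=[|T|]\times[m]$. In each of our systems,
the index $(i,a)\in\cl J$ labels the vector $c_{t_i,a}$. Introduce a variable
$x_{u,a,u',a'}$ for each $(u,u')\in\cl P(T)$ and $a,a'\in[m]$. Let $\Gamma(x)$ be
the $\cl J\times\cl J$ matrix whose entry in position $((i,a),(i',a'))$ is
$x_{t_i,a,t_{i'},a'}$ if $(t_i,t_{i'})\in\cl P(T)$, and zero otherwise. For
$H\in\cl H_0$, let $x^H$ be the point with coordinates
$\langle c_{u,a},c_{u',a'}\rangle$, computed in the system of $H$. Then
$\Gamma(x^H)$ is the Gram matrix of the vectors labelled by $\cl J$. If $I$ and
$J$ are sequences of $R$ indices, the submatrix $\Gamma(x^H)[I,J]$ is invertible
precisely when both $I$ and $J$ label bases of $\cl V$.

Let $h_v=\min\{R,\lfloor3m\mu_v\rfloor\}$. Introduce further variables
$y_{v,a,j}$, where $v\in U$, $a\in[m]$ and $j\in[h_v]$, and form the column
vectors
$$g_{v,a}(y)=(0,\dots,0,y_{v,a,1},\dots,y_{v,a,h_v})^{\rm t}$$
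of length $R$. For $H\in\cl H_0$, let $I_v^H$ be the sequence of indices of the
greedy basis for the ordering chosen for $v$. Since $H$ is good, there is a point
$y^H$ such that, for all $v$ and $a$, the vector $g_{v,a}(y^H)$ lists the
pairings of $c_{v,a}$ with the members of this basis.

Let $v,v'\in U$. The coordinates of $c_{v,a}$ in the basis labelled by
$I_{v'}^H$ form the vector $\Gamma(x^H)[I_v^H,I_{v'}^H]^{-1}g_{v,a}(y^H)$.
Consequently, the polynomial
$$Q^H_{v,a,v',a'}(x,y)=g_{v',a'}(y)^{\rm t}\,
\adj\big(\Gamma(x)[I_v^H,I_{v'}^H]\big)\,g_{v,a}(y),$$
where $\adj$ denotes the adjugate, satisfies
\begin{equation}\label{eq_Q}
Q^H_{v,a,v',a'}(x^H,y^H)=\det\Gamma(x^H)[I_v^H,I_{v'}^H]\cdot
\langle c_{v,a},c_{v',a'}\rangle.
\end{equation}
Note that $Q^H_{v,a,v',a'}$ depends on $H$ only through $I_v^H$ and $I_{v'}^H$.
For each edge $vv'$ of $H$, choose $a$ and $a'$ with
$\langle c_{v,a},c_{v',a'}\rangle\ne0$, and denote the corresponding polynomial
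by $Q^H_{vv'}$. Define
$$f_H(x,y)=\prod_{v\in U}\det\Gamma(x)[I_v^H,I_v^H]\prod_{vv'\in E(H)}Q^H_{vv'}(x,y).$$

\smallskip
\noindent{\it Step 4: linear independence.}
By (\ref{eq_Q}), $f_H(x^H,y^H)\ne0$. Suppose that $K\in\cl H_0$ and
$f_H(x^K,y^K)\ne0$. Then each $I_v^H$ labels a basis in the system of $K$. Hence
$I_v^K\le I_v^H$ for every $v$, in the lexicographic order determined by the
ordering chosen for $v$. If equality holds for all $v$ then (\ref{eq_Q}), applied
to $K$, shows that every edge of $H$ is an edge of $K$. The two graphs have
equally many edges, so in this case $K=H$.

Now arrange the graphs $H\in\cl H_0$ according to the sum, over $v$, of the
position of $I_v^H$ in its lexicographic order. By the previous paragraph, the
matrix $(f_H(x^K,y^K))_{H,K}$ is triangular with non-zero diagonal. The
polynomials $f_H$, $H\in\cl H_0$, are thus linearly independent.

\smallskip
\noindent{\it Step 5: the dimension count.}
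The degree of $f_H$ in the variables $x$ is at most $R(N+|E(H)|)\le n^3$. We have
$m^2\le4(\log n)/L^4$, so the number of these variables is
$$m^2|\cl P(T)|\le\frac{8m^2\lambda^2A}{\eta k}=O(AL^{-4/5}).$$
At most $(n^3+1)^{O(AL^{-4/5})}=n^{o(A)}$ monomials in $x$ can therefore occur.

The degree of $f_H$ in the variables $y$ is at most $2|E(H)|\le kA$, and there
are $m\sum_vh_v\le6m^2A$ such variables. The number of possible monomials in $y$
is at most
$$\big(e(k+1)\big)^{6m^2A}=\exp\big(O(AL^{-3}\log n)\big)=n^{o(A)}.$$
By Step 4, $|\cl H_0|\le n^{o(A)}$.

Finally, $R\le N\le A'$, and so
$$\binom nNR^{A'}\le\Big(\frac{en}{N}\Big)^{A'}N^{A'}=(en)^{A'}=n^{(1+o(1))A}.$$
Together with (\ref{eq_types}) and (\ref{eq_good}), this bounds the number of
graphs with $N$ vertices by $n^{(1+o(1))A}$. There are at most $n\le n^{A/k}$
values of $N$, and the theorem follows.
\end{proof}

\section{Random graphs}\label{s_random}

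We can now prove our main result. Recall that $d(n)$ was defined in
(\ref{eq_dn}).

\begin{theorem}\label{th_main}
Let $0<p<1$, $b=1/(1-p)$ and $\epsilon>0$. There exist $\delta>0$ and
$n_0\in\bb N$ such that, for every $n\ge n_0$ and every field $\bb F$,
$$\bb P\Big(\beta_{d(n)}(G(n,p);\bb F)>(2+\epsilon)\log_bn\Big)
\le e^{-\delta(\log n)^2}.$$
\end{theorem}
\begin{proof}
Let $k=(2+\epsilon)\log_bn$ and $G=G(n,p)$. If $\beta_{d(n)}(G;\bb F)>k$ then, by
Proposition \ref{p_core}, one of the graphs $H$ counted in Theorem
\ref{th_count} has no edge in common with $G$. By (\ref{eq_basic}), its weight
satisfies $W\ge k^2$, and
$$|E(H)|=\frac{W-N}{2}\ge\Big(1-\frac1k\Big)\frac W2.$$
A fixed graph $H$ has no edge in common with $G$ with probability
$b^{-|E(H)|}$. Since $n^{1/k}=b^{1/(2+\epsilon)}$, the probability in the
statement is at most
$$\sum_{W\ge k^2}n^{(1+o(1))W/k}\,b^{-(1-1/k)W/2}
=\sum_{W\ge k^2}b^{-\left(\frac12-\frac1{2+\epsilon}-o(1)\right)W}.$$
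The term $o(1)$ is uniform in $W$ and $\bb F$, so the sum is at most
$e^{-\delta(\log n)^2}$ for a suitable $\delta>0$ and all large $n$.
\end{proof}

\begin{corollary}\label{c_quantum}
Let $G=G(n,p)$. With high probability, simultaneously for all $1\le r\le d(n)$,
each of $\chi_{\rm q}^{\le r}(G)$ and $\chi_{\rm q}^{(r)}(G)$ is equal to
$$(1+o(1))\chi(G)=(1+o(1))\frac{n}{2\log_bn}.$$
In particular, (\ref{eq_prob}) holds.
\end{corollary}
\begin{proof}
Let $f:V\to\bb Z_c$ be a classical colouring, and let $(e_j)$ be the standard
basis of $\bb C^c$. The projections
$E_{v,i}=F_{v,i}=e_{f(v)+i}e_{f(v)+i}^*\otimes I_r$, together with the standard
maximally entangled vector, satisfy (\ref{eq_col}). Combining this with
Proposition \ref{p_gram}, we have
$$\frac{n}{\beta_{d(n)}(G;\bb C)}\le\chi_{\rm q}^{\le r}(G)
\le\chi_{\rm q}^{(r)}(G)\le\chi(G).$$
Now apply Theorem \ref{th_main} and (\ref{eq_bol}).
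\end{proof}

The \emph{orthogonal rank} of $G$ is the least $D$ for which the vertices can be
assigned non-zero vectors in $\bb C^D$, with adjacent vertices receiving
orthogonal vectors. For a field $\bb F$ and $d\in\bb N$, let
$\mathrm{mr}_d(G;\bb F)$ be the least value of $(\rank M)/d$ over all matrices
$M=(M_{v,w})$ with $d\times d$ blocks such that $M_{v,v}=I_d$, and $M_{v,w}=0$ for
distinct \emph{non-adjacent} $v$ and $w$. For $d=1$ this is the minrank of
Haemers \cite{hae}, which over a finite field is also the optimal length of a
linear index code \cite{bbjk}. The infimum over $d$ is the fractional Haemers
bound, studied in \cite{bc}.

\begin{corollary}\label{c_minrank}
Let $G=G(n,p)$, and let $\bb F$ be a field, which may depend on $n$. With high
probability:

(i) \ the orthogonal rank of $G$ is $(1+o(1))\,n/(2\log_bn)$;

(ii) simultaneously for all $1\le d\le d(n)$,
$$\mathrm{mr}_d(G;\bb F)=(1+o(1))\frac{n\log(1/p)}{2\log n}.$$
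\end{corollary}
\begin{proof}
The Gram matrix of an orthogonal representation is $1$-admissible, and a
colouring gives a representation by basis vectors. The orthogonal rank thus lies
between $n/\beta_{d(n)}(G;\bb C)$ and $\chi(G)$, which proves (i).

The matrices in the definition of $\mathrm{mr}_d(G;\bb F)$ are $d$-admissible for
the complement $\overline G$. Given a colouring of $\overline G$, we obtain such
a matrix by placing $I_d$ in the blocks whose two vertices have the same colour,
and zero elsewhere. Hence
$$\frac{n}{\beta_{d(n)}(\overline G;\bb F)}\le\mathrm{mr}_d(G;\bb F)\le\chi(\overline G).$$
Since $\overline G$ is distributed as $G(n,1-p)$, part (ii) follows from Theorem
\ref{th_main} and (\ref{eq_bol}).
\end{proof}

\begin{remark}
Because the sizes $d_v$ may vanish, Theorem \ref{th_main} applies to all induced
subgraphs at once. With high probability, every $S\subseteq[n]$ satisfies
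$$\chi_{\rm q}^{\le d(n)}(G[S])\ge\frac{|S|}{(2+\epsilon)\log_bn}.$$
\end{remark}

\section{Conclusions and Questions}

For almost all graphs, entanglement saves only a vanishing proportion of the
colours as long as the measurement operators have rank at most $d(n)$. Likewise,
over any given field, Haemers' bound for a random graph is asymptotically equal
to its clique cover number.

The restriction on the rank is essential to our method. Step 5 in the proof of
Theorem \ref{th_count} uses of the order of $m^2$ parameters for each factor of
$n$ in the main term, and their cost is no longer negligible when $m$ approaches
$\sqrt{\log n}$. Without a restriction on the rank, we know of no lower bound for
$\chi_{\rm q}(G(n,p))$ of larger order than $\sqrt n$.

\begin{question}
Does Corollary \ref{c_quantum} hold for all $r$, or at least for $r$ up to a
fixed power of $n$? The same can be asked of Corollary \ref{c_minrank} (ii).
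\end{question}

\begin{question}
Is $\chi_{\rm q}^{(1)}(G(n,p))$ exactly equal to $\chi(G(n,p))$ with high
probability?
\end{question}

\end{document}
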